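\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\IA}{\mathit{IA}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
\newcommand{\w}{\wedge}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

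\title{Risk-sensitive control of a multiclass queue in the moderate deviation regime:
arbitrary time horizon and a sharp tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-server queue with several customer classes and finite buffers is considered at the
moderate deviation heavy traffic scale, under a risk-sensitive cost for holding and rejection
over $[0,T]$. The value is shown to converge for every $T$ and every drift. The limit is computed,
and a policy with a time-varying rejection threshold is shown to attain it.
Interarrival times need only have finite variance. For service times, a tail condition is found
that is necessary and sufficient for the convergence to hold at all rejection costs.
This extends a theorem of Atar and Cohen, which assumes exponential moments and large $T$,
and corrects it in one range of parameters. In that range the limit lies strictly below the
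stationary value for every finite $T$, and the gap decays at an explicit exponential rate.
\end{abstract}

\section{Introduction}

This paper concerns the queueing control problem (QCP) that Atar and Cohen \cite{AC1,AC2}
formulated at the moderate deviation (MD) heavy traffic scale. One server attends to several
classes, each with its own finite buffer. A controller divides the server's effort and decides which
arrivals to turn away, so as to minimize a risk-sensitive (RS) cost accrued up to time $T$.
The main theorem of \cite{AC2} asserts that if interarrival and service times have exponential
moments and $T$ is large enough, then the value converges to a quantity $V_\iy(x)$ that does not
depend on $T$. The associated policy rejects when the workload exceeds a constant $\beta_0$.
Here we find the limit for every $T$ and determine the moment assumptions under which it is valid.

Control at the MD scale was introduced by Atar and Biswas \cite{AB}, who treated infinite buffers
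and showed that the limit is the value of a differential game (DG). Biswas \cite{Bis} studied a
many-server model, and Atar and Saha \cite{ASa} proved that the generalized $c\mu$ rule is
asymptotically optimal (AO). These models have no admission control, and their games are solved by
pathwise minimality. The game with rejections was solved in \cite{AC1} for an unbounded horizon.
To our knowledge, \cite{AC2} is the only earlier limit theorem for the present QCP.
The upper bounds in \cite{AB,AC2,ASa} rest on the MD principle of Puhalskii and Whitt \cite{PW}
for renewal processes, together with an exponential integrability estimate.

Our first contribution is the solution of the DG on an arbitrary horizon. Its value is
\[
V(T,x)=\max\{F(T,x),\ rx+g(T)\},
\]
where $x$ is the initial workload and $r$ is the cost of rejecting a unit of work.
The function $F$ is given by a one-dimensional variational problem, and $g$ solves a scalar
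differential equation. The two terms correspond to two modes of play for the maximizer:
following a path fixed in advance, and pushing the workload upward to force rejections.
The point $\beta(T)$ at which they meet is the rejection threshold when $T$ units of time remain.

The second contribution concerns the primitives. Let $n$ be the order of the arrival rates and
$b_n\sqrt n$ that of the buffer sizes. We prove that the value of the QCP converges to $V(T,x)$,
for all horizons and all costs, if and only if each service time $\ST$ satisfies
\[
\frac{\sqrt n}{b_n}\inf_{2\le z\le n}\frac{-\log\PP(\ST>z)}{z}\to\iy .
\]
Nothing beyond a finite variance is required of the interarrival times. Thus the MD principle for
the primitives is not necessary for the limit theorem. It is not sufficient either
(Remark \ref{rem:tail}).

The third contribution is a description of $V(T,x)$ for large $T$. It shows that the identity
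$V(T,x)=V_\iy(x)$ for large $T$, stated in \cite{AC2}, fails on an open set of parameters,
which includes $M/M/1$ examples. On this set the value has a corner at the threshold.
Keeping slightly more than $\beta_0$ units of work then yields an immediate saving, and the extra
holding cost can be offset by raising the threshold exponentially in time.
This is feasible on any finite horizon, although not on an infinite one.

For the lower bound we follow the idea of \cite{AC2} of letting the maximizer switch modes at a
time that is then discretized. We implement it by the classical change of measure
method (see \cite{DZ}), with bounded tilts, so that second moments suffice.
For the upper bound no MD principle is available. We instead dominate the upward increments of the
input by those of a random Lipschitz path, whose rate function has a negligible exponential moment.
The queue is compared with the game driven by this path, using one-sided estimates only.
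The policy keeps a margin from the buffer limits, a device taken from \cite{ASh,AC2}.

Section \ref{sec:model} contains the model and the results, and Section \ref{sec:game} solves the game.
The lower bound and the necessity of the tail condition are proved in Section \ref{sec:lower}.
Section \ref{sec:upper} constructs the policy and proves the upper bound.
Two estimates on random walks are deferred to the Appendix.

\medskip
We write $\R_+=[0,\iy)$, $\|f\|_T=\sup_{[0,T]}|f|$ and $f[s,t]=f(t)-f(s)$.
RCLL means right-continuous with left limits. The letter $C$ denotes constants that depend only on
the model data and on $T$, and may change from line to line.
Statement numbers in \cite{AC2} refer to its arXiv version.

\section{Model and results}\label{sec:model}

\subsection{Model description}

The model is that of \cite{AC2}. Let $\I=\{1,\dots,I\}$. For $i\in\I$, let $\{\IA_i(l)\}_{l\ge1}$
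and $\{\ST_i(l)\}_{l\ge1}$ be i.i.d.\ sequences of positive random variables with mean $1$ and variances
$\sig^2_{i,\IA},\sig^2_{i,\ST}\in(0,\iy)$. The $2I$ sequences are independent, and are realized as the
coordinates of a product space. The arrival and potential service processes are
\[
A^n_i(t)=\sup\Big\{l\ge0:\sum_{k\le l}\IA_i(k)\le\la^n_it\Big\},\qquad
S^n_i(t)=\sup\Big\{l\ge0:\sum_{k\le l}\ST_i(k)\le\mu^n_it\Big\}.
\]
Fix $b_n\to\iy$ with $b_n/\sqrt n\to0$, and put
\[
m_n=b_n\sqrt n,\qquad \nu_n=b_n/\sqrt n,\qquad\text{so that}\quad m_n=n\nu_n,\quad b_n^2=m_n\nu_n .
\]
The rates satisfy $\la^n_i=n\la_i+m_n(\tilde\la_i+o(1))$ and $\mu^n_i=n\mu_i+m_n(\tilde\mu_i+o(1))$,
where $\la_i,\mu_i>0$ and $\tilde\la_i,\tilde\mu_i\in\R$. The numbers $\rho_i=\la_i/\mu_i$ sum to $1$.

A control is a pair $U^n=(B^n,R^n)$ of $\R_+^I$-valued RCLL processes, with $\sum_iB^n_i\le1$ and
each $R^n_i$ nondecreasing. They represent the fractions of effort and the cumulative rejections.
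With $T^n_i(t)=\int_0^tB^n_i(u)du$, the queue lengths are
\begin{equation}\label{eq:bal}
X^n_i(t)=X^n_i(0-)+A^n_i(t)-S^n_i(T^n_i(t))-R^n_i(t).
\end{equation}
Let $\tilde X^n=X^n/m_n$, $\tilde R^n=R^n/m_n$ and $\calX=\prod_i[0,D_i]$, where $D_i>0$.
The initial state is deterministic, lies in $\calX$ after scaling, and $\tilde X^n(0-)\to\bar x$.
The control is \emph{admissible} if it is adapted to the filtration
$\sig\{A^n_i(u),S^n_i(T^n_i(u)):i\in\I,u\le t\}$, if $\tilde X^n$ takes values in $\calX$,
and if $B^n_i=0$ whenever $X^n_i=0$. Given $\bar h=(h_i)$ and $\bar r=(r_i)$ in $(0,\iy)^I$, set
\[
H^n(t)=\int_0^t\bar h\cdot\tilde X^n(u)du+\bar r\cdot\tilde R^n(t),\qquad
J^n(T,U^n)=\frac1{b_n^2}\log\E\int_0^Te^{b_n^2H^n(t)}dt .
\]
The value $V^n(T)$ is the infimum of $J^n(T,U^n)$ over admissible controls.
Our only tail assumption is expressed through
\[
q_i(n)=\inf_{2\le z\le n}\frac{-\log\PP(\ST_i(1)>z)}{z}\in(0,\iy].
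\]
\begin{assumption}\label{ass}
For every $i\in\I$, $q_i(n)/\nu_n\to\iy$.
\end{assumption}

\subsection{The differential game and main results}

Let $\theta_i=1/\mu_i$, $D=\sum_i\theta_iD_i$, $x=\theta\cdot\bar x$,
$y=\sum_i\theta_i(\tilde\la_i-\rho_i\tilde\mu_i)$, and
\[
\sig_A^2=\sum_i\theta_i^2\la_i\sig^2_{i,\IA},\qquad
\sig_S^2=\sum_i\theta_i^2\la_i\sig^2_{i,\ST},\qquad \sig^2=\sig_A^2+\sig_S^2 .
\]
In the notation of \cite{AC2}, $\sig^2=1/(2s)$. The effective costs are
\[
h(w)=\min\{\bar h\cdot\xi:\xi\in\calX,\ \theta\cdot\xi=w\},\quad w\in[0,D],\qquad
r=\min_ir_i\mu_i=r_{i^*}\mu_{i^*} .
\]
The function $h$ is convex, piecewise linear and strictly increasing, with $h(0)=0$.
Let $L$ be its largest slope.

In the game, the maximizer selects a continuous path $\psi=(\psi^1,\psi^2)$ starting at $0$.
A \emph{strategy} for the minimizer is a measurable, causal map $\alpha:\psi\mapsto(\zeta,\vr)$ into pairs
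of nonnegative, nondecreasing RCLL functions, such that
\[
\ph(t)=x+yt+\psi^1(t)-\psi^2(t)+\zeta(t)-\vr(t)\in[0,D],\qquad t\ge0 .
\]
The value of the game with horizon $T$ is
\[
V(T,x)=\inf_\alpha\sup_{\psi,\ t\le T}\Big\{\int_0^th(\ph)du+r\vr(t)
-\int_0^t\Big(\frac{(\dot\psi^1)^2}{2\sig_A^2}+\frac{(\dot\psi^2)^2}{2\sig_S^2}\Big)du\Big\},
\]
where the last integral is $+\iy$ unless $\psi$ is absolutely continuous on $[0,t]$.
It is finite by Theorem \ref{th:game} below.

\begin{theorem}\label{th:main}
(i) Under Assumption \ref{ass}, $\lim_{n\to\iy}V^n(T)=V(T,x)$ for every $T>0$.

(ii) If Assumption \ref{ass} fails for class $i$, then for every $T>0$ one has
$\limsup_nV^n(T)=\iy$ for all sufficiently large $r_i$.
If $\liminf_nq_i(n)/\nu_n=0$, this holds for every $r_i>0$.
\end{theorem}

An AO policy is given in Theorem \ref{th:upper}.

\begin{remark}\label{rem:tail}
If $\ST_i(1)$ has an exponential moment, then $\inf_nq_i(n)>0$ and the assumption holds for every $\{b_n\}$.
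If $-\log\PP(\ST_i(1)>z)\asymp z^\alpha$ with $0<\alpha<1$, it holds exactly when $b_n=o(n^{\alpha-1/2})$.
By \cite{PW} (see \cite[Section 2]{AB}), the renewal process then satisfies the MD principle in the
larger range $b_n=o(n^{\alpha/(4-2\alpha)})$. For a \emph{fixed} $\bar r$, the only case that Theorem \ref{th:main}
leaves undecided is $0<\min_i\liminf_nq_i(n)/\nu_n<\iy$ with rejection costs too small for (ii) to apply.
\end{remark}

To compute the limit, let
\[
\La(p)=yp+\tfrac12\sig^2p^2,\qquad h^*(v)=\max_{z\in[0,D]}\{vz-h(z)\}.
\]
Let $\Pi_T$ be the set of Lipschitz functions $p:\R_+\to[0,r]$ with $-L\le\dot p\le0$ that vanish on $[T,\iy)$.
For $T\ge0$ and $w\in[0,D]$ define
\begin{equation}\label{eq:F}
F(T,w)=\max_{p\in\Pi_T}\Big\{p(0)w+\int_0^\iy[\La(p)-h^*(-\dot p)]dt\Big\},\qquad G(T,w)=F(T,w)-rw .
\end{equation}
The maximum is attained, since $\Pi_T$ is compact and $h^*$ is convex. For $v\ge G(T,D)$ put
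$\ell(T,v)=\min\{z\in[0,D]:G(T,z)\le v\}$. Consider the equation
\begin{equation}\label{eq:g}
\begin{cases}
g(0)=-rD,\qquad g\ge G(\cdot,D),\qquad \beta(T):=\ell(T,g(T)),\\
g'\ge h(\beta)+\La(r)\ \text{ a.e., with equality a.e.\ on }\{g>G(\cdot,D)\}.
\end{cases}
\end{equation}

\begin{theorem}\label{th:game}
Equation \eqref{eq:g} has a unique Lipschitz solution on $\R_+$, the function $\beta$ is nonincreasing, and
\[
V(T,x)=\max\{F(T,x),\ rx+g(T)\},\qquad T\ge0,\ x\in[0,D].
\]
\end{theorem}

We next compare $V(T,x)$ with the stationary solution of \cite{AC1}. When $\La(r)\le0$, let
\[
\beta_0=\max\{z\in[0,D]:h(z)\le-\La(r)\},\qquad
V_\iy(x)=\int_0^{x\w\beta_0}P(z)dz+r(x-\beta_0)^+,
\]
where
\[
P(z)=\frac{-y-\sqrt{y^2-2\sig^2h(z)}}{\sig^2},\qquad\text{and let}\qquad
t^*(z)=\int_0^z\frac{du}{\sqrt{y^2-2\sig^2h(u)}} .
\]
The function $V_\iy$ is the one denoted by $V$ in \cite[Proposition 3.1]{AC2}. It is infinite when $\La(r)>0$.

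\begin{theorem}\label{th:long}
(i) If $\La(r)>0$ and $T\ge T_0:=rD/\La(r)$, then $\beta(T)=0$ and
$V(T,x)=rx+g(T_0)+\La(r)(T-T_0)$.

(ii) If $\La(r)\le0$, and either $x\le\beta_0$ or $y+\sig^2r\le0$, then $V(T,x)=V_\iy(x)$ for all
$T\ge t^*(x\w\beta_0)$.

(iii) If $\La(r)\le0<y+\sig^2r$ and $x>\beta_0$, then $V(T,x)<V_\iy(x)$ for every $T$. Moreover,
\[
\lim_{T\to\iy}e^{\kappa T}\big(V_\iy(x)-V(T,x)\big)\in(0,\iy),\qquad
\kappa=\frac{\sig^2h'(\beta_0+)}{2(y+\sig^2r)} .
\]
\end{theorem}

\begin{remark}
Theorem 2.1 and Proposition 3.1(i) of \cite{AC2} state that $\lim_nV^n(T)=V(T,x)=V_\iy(x)$ for large $T$.
Among the cases with $V_\iy$ finite, this is true in (ii) and false in (iii). An instance of (iii) is the $M/M/1$ queue
with $\la_1=\mu_1=D_1=h_1=r_1=x=1$ and $y=-3/2$, for which $\sig^2=2$, $\beta_0=1/2$ and $\kappa=2$.
In the proof of \cite[Lemma 4.2]{AC2}, the horizon $\bar T$ grows without bound as the auxiliary parameter $\Delta$
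tends to $0$. The statement that holds in all cases is $\lim_{T\to\iy}\lim_nV^n(T)=V_\iy(x)$.
\end{remark}

We close this section with notation for the proofs. The $2I$ primitive sequences are called \emph{streams} and are indexed by $j$.
For the arrival stream and the service stream of class $i$, respectively, let
\begin{align*}
&\chi_j(l)=1-\IA_i(l),&&N^n_j(t)=A^n_i(t),&&M^n_j(t)=(N^n_j(t)-\la^n_it)/m_n,\\
&\chi_j(l)=\ST_i(l)-1,&&N^n_j(t)=S^n_i(T^n_i(t)),&&M^n_j(t)=(\mu^n_iT^n_i(t)-N^n_j(t))/m_n .
\end{align*}
Let $\theta^n_i=n/\mu^n_i=\theta_i+O(\nu_n)$. Write $\theta_j,\theta^n_j,\la_j$ for the parameters of the class of $j$,
and $\sig_j^2$ for the variance of $\chi_j(1)$. Then $\sig^2=\sum_j\theta_j^2\la_j\sig_j^2$. Put
\[
W^n=\theta\cdot\tilde X^n,\qquad \check R^n=\theta^n\cdot\tilde R^n,\qquad
\check Z^n(t)=\Big(t-\sum_iT^n_i(t)\Big)\Big/\nu_n .
\]
The processes $\check R^n$ and $\check Z^n$ are nondecreasing, and \eqref{eq:bal} gives
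\begin{equation}\label{eq:W}
W^n(t)=W^n(0-)+y^nt+\sum_j\theta^n_jM^n_j(t)+\check Z^n(t)-\check R^n(t)+O(\nu_n).
\end{equation}
Here $y^n=\sum_i\theta^n_i(\la^n_i-\rho_i\mu^n_i)/m_n\to y$, and the last term is bounded by $C\nu_n$ pathwise.

\section{Solution of the game}\label{sec:game}

\subsection{The free boundary}

\begin{lemma}\label{lem:F}
Let $p$ be a maximizer in \eqref{eq:F} for $(T,w)$.

(i) $F(0,\cdot)=0$, $F$ is nondecreasing in $T$, and $F(T,\cdot)$ is convex with slopes in $[0,r]$.
The number $p(0)$ is a subgradient at $w$.

(ii) For $0<\del\le T$ and $z\in[0,D]$,
\begin{equation}\label{eq:chop}
F(T,w)-F(T-\del,z)\le p(\del)(w-z)+\del h(w)+\int_0^\del\La(p)dt .
\end{equation}
In particular, $F$ is Lipschitz. Wherever it exists, $\partial_TF(T,w)\le h(w)+\La(p(0))$,
with equality if $p(0)<r$.

(iii) If $T_1\le T_2$, then $F(T_2,\cdot)-F(T_1,\cdot)$ is nondecreasing.
\end{lemma}

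\begin{proof}
Part (i) is immediate. For \eqref{eq:chop}, use $p(\del+\cdot)\in\Pi_{T-\del}$ and the inequality
$h^*(-\dot p)\ge-\dot pw-h(w)$. This also gives the upper bound on $\partial_TF$.
If $p(0)<r$, take a subgradient $v\in[0,L]$ of $h$ at $w$, so that $h^*(v)=vw-h(w)$.
For small $\del$, preceding $p$ by a segment of slope $-v$ and length $\del$ gives an element of $\Pi_{T+\del}$. Hence
$F(T+\del,w)\ge F(T,w)+\del[h(w)+\La(p(0))]+O(\del^2)$.

Part (iii) is a lattice argument of the type in \cite{Top}. Let $w_1<w_2$, and let $p_1,p_2$ be maximizers for
$(T_1,w_2)$ and $(T_2,w_1)$. Then $p_1\w p_2\in\Pi_{T_1}$ and $p_1\vee p_2\in\Pi_{T_2}$, and the sum of the
integrals in \eqref{eq:F} is the same for the two pairs. Also,
$p_1(0)w_2+p_2(0)w_1\le(p_1\w p_2)(0)w_1+(p_1\vee p_2)(0)w_2$.
Thus $F(T_1,w_2)+F(T_2,w_1)\le F(T_1,w_1)+F(T_2,w_2)$.
\end{proof}

\begin{lemma}\label{lem:g}
Equation \eqref{eq:g} has a unique Lipschitz solution. It is nondecreasing, and $\beta$ is nonincreasing.
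Moreover, $g\le f$ on $[0,T_1]$ for every Lipschitz $f$ satisfying
\begin{equation}\label{eq:super}
f\ge G(\cdot,D)\quad\text{and}\quad f'\ge h(\ell(\cdot,f))+\La(r)\ \text{ a.e.\ on }[0,T_1].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} The function $G(T,\cdot)$ is convex and nonincreasing. Hence $\ell(T,v)$ is nondecreasing in $T$
and nonincreasing in $v$, and it is lower semicontinuous because $G$ is continuous. It is continuous at points with $v>G(T,D)$,
since there convexity gives $G(T,z)<v$ for all $z>\ell(T,v)$. For $\del>0$ let $g_0=-rD=G(0,D)$ and
\[
g_{k+1}=\max\{g_k+\del[h(\ell(k\del,g_k))+\La(r)],\ G((k+1)\del,D)\}.
\]
The linear interpolations of these sequences are uniformly Lipschitz. Let $g$ be a locally uniform subsequential limit as $\del\to0$.
Fatou's lemma gives the differential inequality in \eqref{eq:g}. On a compact interval where $g>G(\cdot,D)$, the first term
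attains the maximum for all small $\del$, and dominated convergence gives equality.

\emph{Comparison.} If $f$ satisfies \eqref{eq:super}, then $f(0)\ge g(0)$. On $\{g>f\}$ we have $g>G(\cdot,D)$, so
$g'=h(\ell(\cdot,g))+\La(r)\le f'$ a.e.\ there. Hence $g\le f$, and uniqueness follows.
The function $g(\cdot+\del)$ satisfies \eqref{eq:super}, because $G$ and $\ell$ are nondecreasing in $T$. So $g$ is nondecreasing.

\emph{Monotonicity of $\beta$.} Let $\bar p=\min\{p\in[0,r]:\La(p)\le\La(r)\}$. Then $\La>\La(r)$ on $[0,\bar p)$ and
$\La\le\La(r)$ on $[\bar p,r]$. Suppose $z=\beta(T_1)<D$. We claim that the right derivative
$\partial_w^+F(T_1,z)$ is at least $\bar p$. If not, then $\partial_w^+F(T_1,z')<\bar p$ for some $z'\in(z,D)$.
By Lemma \ref{lem:F}(iii), maximizers for $(T,z')$ with $T\le T_1$ have $p(0)<\bar p\le r$.
By Lemma \ref{lem:F}(ii), $f=G(\cdot,z')$ then satisfies \eqref{eq:super}.
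Thus $g(T_1)\le G(T_1,z')<G(T_1,z)$, which contradicts $z=\beta(T_1)$.

Now take any $z'\in(z,D)$. By the claim and Lemma \ref{lem:F}(iii), maximizers for $(T,z')$ with $T\ge T_1$ have $p(0)\ge\bar p$.
So $\partial_TG(T,z')\le h(z')+\La(r)$ for a.e.\ $T\ge T_1$. Where $G(T,z')>g(T)$ we have $\beta(T)>z'$, and hence
$g'\ge\partial_TG(\cdot,z')$ a.e. Since $G(T_1,z')\le g(T_1)$, it follows that $\beta(T)\le z'$ for all $T\ge T_1$. Let $z'\downarrow z$.
\end{proof}

\subsection{Estimates for the two players}

Let $\bar V(T,w)=\max\{F(T,w),rw+g(T)\}$ for $w\le D$, and $\bar V(T,w)=rw+g(T)$ for $w>D$.
This function is nonnegative, Lipschitz and nondecreasing in $T$. It equals $F$ when $w<\beta(T)$ and $rw+g(T)$ when $w\ge\beta(T)$.
We have
\begin{equation}\label{eq:HJ}
\partial_T\bar V(T,w)\ge h(w\w\beta(T))+\La(\partial_w\bar V(T,w))\qquad\text{a.e.}
\end{equation}
For $w\ge\beta(T)$ this follows from \eqref{eq:g}. For $w<\beta(T)$ we have $G(T,w)>g(T)\ge G(T,D)$,
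so maximizers have $p(0)<r$, and Lemma \ref{lem:F}(ii) applies.

Fix $T>0$ and $0<\eps<D/8$. Extend $\beta$ by the value $D$ to negative arguments, and define the barrier
\begin{equation}\label{eq:a}
a(t)=\max\Big\{\frac1\eps\int_0^\eps\beta(T-t-u)du-4\eps,\ 4\eps\Big\},\qquad t\ge0 .
\end{equation}
It is Lipschitz and nondecreasing, with values in $[4\eps,D-4\eps]$.
Given a continuous real path $\psi$ with $\psi(0)=0$, consider the Skorohod problem
\begin{equation}\label{eq:SP}
\ph(t)=x+yt+\psi(t)+\zeta(t)-\vr(t)\in[0,a(t)],
\end{equation}
where $\zeta(0)=0$, $\vr(0)=(x-a(0))^+$, and the continuous nondecreasing functions $\zeta$ and $\vr$ increase only when
$\ph=0$ and $\ph=a$, respectively. It has a unique solution, which is a measurable, causal function of $\psi$ \cite{BKR}.
Locally the solution is given by the one-sided reflection formula. Thus it is absolutely continuous when $\psi$ is, and it is Lipschitz
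when $\psi$ is, with a constant controlled by those of $\psi$ and $a$.

\begin{lemma}\label{lem:min}
If $t\le T$ and $\psi$ is absolutely continuous on $[0,t]$, the solution of \eqref{eq:SP} satisfies
\[
\int_0^th(\ph)du+r\vr(t)\le\bar V(T,x)+\frac1{2\sig^2}\int_0^t\dot\psi^2du+C\eps .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t,w)=\eps^{-2}\int_0^\eps\int_0^\eps\bar V(T-t+u,w+4\eps+z)\,du\,dz$.
This is a nonnegative $C^1$ function with $\partial_t\Phi\le0$ and $\Phi(0,x)\le\bar V(T,x)+C\eps$.
If $w\ge a(t)$, then $w+4\eps\ge\beta(T-t)$, and so $\partial_w\Phi(t,w)=r$.
By \eqref{eq:HJ} and Jensen's inequality,
$\partial_t\Phi+\La(\partial_w\Phi)+h(w\w\beta(T-t+\eps))\le0$. Hence, for $0\le w\le a(t)$,
\[
\partial_t\Phi+\La(\partial_w\Phi)+h(w)\le f(t):=L[4\eps+\beta(T-t-\eps)-\beta(T-t+\eps)],
\]
and $\int_0^Tf\le L(4T+2D)\eps$. Almost everywhere on $\{\ph>0\}$ we have $\dot\zeta=0$ and $(r-\partial_w\Phi)\dot\vr=0$, so that
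\[
\frac{d}{dt}\Phi(t,\ph)+r\dot\vr+h(\ph)=\partial_t\Phi+\partial_w\Phi\,(y+\dot\psi)+h(\ph)\le f+\frac{\dot\psi^2}{2\sig^2}.
\]
Almost everywhere on $\{\ph=0\}$ we have $\dot\ph=\dot\vr=0$, and the left side equals $\partial_t\Phi\le0$.
Integrate, and use $r\vr(0)=\Phi(0,x)-\Phi(0,\ph(0))$.
\end{proof}

The estimate for the maximizer allows an error term, so that it also applies to the queue.
Fix $\eta\in(0,1/2)$. Let $p:\R_+\to[0,r]$ be piecewise continuous with bounded support, and put
$\mathbb I(p)=\frac12\sig^2\int_0^\iy p^2$. An \emph{$\eta$-trajectory for $p$} is a function
\[
\ph(t)=x+\int_0^t(y+\sig^2p)du+\zeta(t)-\vr(t)+\err(t)\in[0,D],\qquad t\le T,
\]
where $\zeta,\vr,\err$ are RCLL, $\zeta$ and $\vr$ are nonnegative and nondecreasing, and $\|\err\|_T\le\eta$. Set
\begin{equation}\label{eq:tau}
\tau=\inf\{t\in[0,T]:G(T-t,\ph(t))>g(T-t)-\eta\}.
\end{equation}
The set in \eqref{eq:tau} contains $T$, because $G(0,\cdot)\ge g(0)$. Cover $[0,T]\times[0,D]$ by the \emph{cells}
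$\Gamma=[t_0,t_0+\eta)\times[z,z+\eta)$ with $(t_0,z)\in\eta\mathbb Z^2\cap([0,T]\times[0,D])$.
For each cell choose a maximizer $p^*$ for $(T-t_0,z)$, and let
\[
p_\Gamma(t)=r\ \text{ for }t\le t_0+2\eta,\qquad p_\Gamma(t)=p^*(t-t_0)\ \text{ for }t>t_0+2\eta .
\]
Also let $p^\sharp=r1_{[0,T+1]}$. It agrees with $p_\Gamma$ on $[0,t_0+2\eta]$.

\begin{lemma}\label{lem:max}
Let $\ph$ be an $\eta$-trajectory for $p$, and $c=\int_0^Th(\ph)dt+r\vr(T)-\mathbb I(p)$.

(i) If $p$ is a maximizer for $(T,x)$, then $c\ge F(T,x)-C\eta$.

(ii) If $p=p_\Gamma$ and $(\tau,\ph(\tau))\in\Gamma$, then $c\ge rx+g(T)-C\eta$.
\end{lemma}

\begin{proof}
Let $\hat p:[s,T]\to[0,r]$ be Lipschitz with $-L\le\dot{\hat p}\le0$ and $\hat p(T)=0$.
Integrate $\hat p\,(\ph-\err)$ by parts over $(s,T]$, and use $\int\hat p\,d\zeta\ge0$, $\int\hat p\,d\vr\le r\vr[s,T]$ and
$h(\ph)+\dot{\hat p}\ph\ge-h^*(-\dot{\hat p})$. This yields
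\begin{equation}\label{eq:ibp}
\int_s^Th(\ph)dt+r\vr[s,T]\ge\hat p(s)\ph(s)+\int_s^T[\hat p\,(y+\sig^2p)-h^*(-\dot{\hat p})]dt-2r\eta .
\end{equation}
The same holds for $s=0-$, with $\ph(0-)=x$ and $\vr(0-)=0$.
Since $p(y+\sig^2p)=\La(p)+\sig^2p^2/2$, the choice $\hat p=p$ and $s=0-$ gives (i).

For (ii), take $s=\tau$ and $\hat p=p^*(\cdot-t_0)$. This function equals $p$ after time $t_0+2\eta$, so \eqref{eq:ibp} gives
\begin{equation}\label{eq:ph2}
\int_\tau^Th(\ph)dt+r\vr[\tau,T]\ge F(T-\tau,\ph(\tau))+\frac{\sig^2}2\int_\tau^\iy p^2dt-C\eta .
\end{equation}
For $t<\tau$ we have $G(T-t,\ph(t))<g(T-t)$. Hence $\ph(t)\ge\beta(T-t)$ and $g(T-t)>G(T-t,D)$.
By \eqref{eq:g}, $g'(T-t)\le h(\ph(t))+\La(r)$ for a.e.\ $t<\tau$.
Also, $\vr(\tau)\ge x+(y+\sig^2r)\tau-\ph(\tau)-\eta$. Therefore
\[
\int_0^\tau h(\ph)dt+r\vr(\tau)\ge rx+g(T)+\tfrac12\sig^2r^2\tau-[r\ph(\tau)+g(T-\tau)]-r\eta .
\]
By right continuity, the term in brackets is at most $F(T-\tau,\ph(\tau))+\eta$. Adding \eqref{eq:ph2} proves (ii).
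\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:game}]
In view of Lemma \ref{lem:g}, it remains to show that $V=\bar V$.
Solving \eqref{eq:SP} with input $\psi^1-\psi^2$ defines a strategy. Since
$(\dot\psi^1-\dot\psi^2)^2/\sig^2\le(\dot\psi^1)^2/\sig_A^2+(\dot\psi^2)^2/\sig_S^2$,
Lemma \ref{lem:min} gives $V\le\bar V+C\eps$.

Conversely, fix a strategy. To each $p$ associate the path with $\dot\psi=(\sig_A^2p,-\sig_S^2p)$.
The resulting dynamics is an $\eta$-trajectory for $p$, and the payoff at time $T$ is at least $c$.
Lemma \ref{lem:max}(i) gives $V\ge F-C\eta$. Next, let $\Gamma$ be the cell that contains $(\tau,\ph(\tau))$ when $p^\sharp$ is played.
By causality it also contains $(\tau,\ph(\tau))$ when $p_\Gamma$ is played. Lemma \ref{lem:max}(ii) gives $V\ge rx+g(T)-C\eta$.
Let $\eps,\eta\to0$.
\end{proof}

\subsection{Long horizons}

\begin{proof}[\bf Proof of Theorem \ref{th:long}]
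(i) For $T\le T_0$ let $z(T)=D-T\La(r)/r$ and $f(T)=G(T,z(T))$. By convexity, $\La(p)\le p\La(r)/r$ on $[0,r]$.
Hence \eqref{eq:chop} gives, with $p$ a maximizer for $(T,z(T))$,
\[
f'(T)\le h(z(T))+\La(p(0))+(r-p(0))\La(r)/r\le h(z(T))+\La(r)\qquad\text{a.e.}
\]
Where $f>g$ we have $\beta>z$, and thus $g'\ge f'$ a.e. As $f(0)=g(0)$, we get $f\le g$, so $\beta=0$ on $[T_0,\iy)$.
On this interval $g'=\La(r)$ a.e. Indeed, where $g>G(\cdot,D)$ this is \eqref{eq:g}. Elsewhere $g=G(\cdot,0)$,
and $\La(r)\le g'=\partial_TF(\cdot,0)\le\La(r)$ a.e.

(ii) Now let $\La(r)\le0$, so that $\La\le0$ on $[0,r]$. For $p\in[0,r]$ put $Z(p)=\max\{z\in[0,D]:h(z)\le-\La(p)\}$.
Then $\La(p)-h^*(v)\le-vZ(p)$ for all $v$, and substitution in \eqref{eq:F} gives
\begin{equation}\label{eq:Fup}
F(T,w)\le\max_{p_0\in[0,r]}\int_0^{p_0}(w-Z(p))dp .
\end{equation}
Call $z\in[0,D]$ \emph{regular} if the equation $\La(p)=-h(z)$ has a root in $[0,r]$. Its smallest root is then $P(z)$.
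The regular points form an interval containing $[0,\beta_0]$. On it $Z(P(z))=z$, and so
$\int_0^{P(z)}(z-Z(p))dp=\int_0^zP$.

For regular $z$ we have $t^*(z)<\iy$. Define $\ph$ on $[0,t^*(z)]$ by $t^*(\ph(t))=t^*(z)-t$, and let $p=P(\ph)$, extended by zero.
Differentiation gives $\dot p=-h'(\ph)$. Hence $p\in\Pi_{t^*(z)}$ and $\La(p)-h^*(-\dot p)=\dot p\ph=\dot pZ(p)$. Therefore
\begin{equation}\label{eq:Flow}
F(T,w)\ge\int_0^zP+P(z)(w-z),\qquad T\ge t^*(z),\ w\in[0,D].
\end{equation}
For $w\le\beta_0$ we have $Z\le w$ on $[0,P(w)]$ and $Z\ge w$ on $[P(w),r]$, so \eqref{eq:Fup} gives $F(T,w)\le V_\iy(w)$.
This extends to $w>\beta_0$, because the slopes of $F$ are at most $r$.
The constant $g_\iy=V_\iy(\beta_0)-r\beta_0$ is at least $G(\cdot,\beta_0)$, and so it satisfies \eqref{eq:super}.
Thus $g\le g_\iy$ and $V\le V_\iy$. The reverse inequality follows from \eqref{eq:Flow} with $z=x\w\beta_0$.
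Here we use that $P(\beta_0)=r$ when $\beta_0<D$ and $\La'(r)=y+\sig^2r\le0$.

(iii) In this case $\beta_0<D$ and $P(\beta_0)=-2y/\sig^2-r<r$. The function $Z$ is unimodal and exceeds $\beta_0$ on
$(P(\beta_0),r)$, so $\int_{P(\beta_0)}^r(\beta_0-Z)<0$. By continuity, for $w$ slightly larger than $\beta_0$,
the point $w$ is regular and $\int_{P(w)}^r(w-Z)<0$. The maximum in \eqref{eq:Fup} is then attained at $P(w)$.
Choose $\beta_1\in(\beta_0,D)$ so that this holds on $[\beta_0,\beta_1]$, $h$ is linear there, and $P(\beta_1)<-y/\sig^2$.
With $\Theta(w)=\int_{\beta_0}^w(r-P)$, \eqref{eq:Fup} and \eqref{eq:Flow} give
\begin{equation}\label{eq:Theta}
G(T,w)\le g_\iy-\Theta(w),\quad w\in[\beta_0,\beta_1],\qquad\text{with equality if }T\ge t^*(\beta_1).
\end{equation}
Let $\Delta=g_\iy-g\ge0$, and note that $\Delta(0)=V_\iy(D)>0$.
Where $\Delta<\Theta(\beta_1)$, \eqref{eq:Theta} shows that $g>G(\cdot,D)$ and $\beta\le\Theta^{-1}(\Delta)$. Hence
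\[
-\Delta'=h(\beta)-h(\beta_0)\le h(\Theta^{-1}(\Delta))-h(\beta_0)=\kappa\Delta+O(\Delta^2)\qquad\text{a.e.\ there},
\]
with equality if $T\ge t^*(\beta_1)$. We used $\kappa=h'(\beta_0+)/(r-P(\beta_0))$.
By Gronwall's lemma, $\Delta$ never vanishes. If $T\ge t^*(\beta_1)$ and $\Delta\ge\Theta(\beta_1)$, then $\beta\ge\beta_1$ and
$-\Delta'\ge h(\beta_1)-h(\beta_0)>0$. So eventually $\Delta<\Theta(\beta_1)$ and $\Delta$ decays exponentially, with
$\Delta'=-\kappa\Delta+O(\Delta^2)$. It follows that $e^{\kappa T}\Delta(T)$ has a limit in $(0,\iy)$. Finally,
\[
V_\iy(x)-V(T,x)=\min\{\Delta(T),\ g_\iy-G(T,x)\},
\]
and the second term is at least $\Theta(x\w\beta_1)>0$.
\end{proof}

\section{Lower bound}\label{sec:lower}

The following bound does not require Assumption \ref{ass}.

\begin{theorem}\label{th:lower}
For every $T>0$, $\liminf_nV^n(T)\ge V(T,x)$.
\end{theorem}

Let $p:\R_+\to[0,r]$ be piecewise continuous with bounded support. Let $\hat\chi^n_j(l)$ be the centered version of
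$\chi_j(l)1_{\{|\chi_j(l)|\le\nu_n^{-1/2}\}}$. For large $n$, define a product measure $\Q^n_p$ by
\[
\frac{d\Q^n_p}{d\PP}=\prod_{j,l}(1+Y_{j,l}),\qquad Y_{j,l}=\nu_n\theta_j\,p\Big(\frac{l}{n\la_j}\Big)\hat\chi^n_j(l).
\]
Only $O(n)$ factors differ from $1$, and $|Y_{j,l}|\le C\nu_n^{1/2}$.

\begin{lemma}\label{lem:tilt}
In $\Q^n_p$-probability, $b_n^{-2}\log(d\Q^n_p/d\PP)\to\mathbb I(p)$ and, uniformly for $t$ in compact sets,
\begin{equation}\label{eq:lln}
\frac1{m_n}\sum_{l\le n\la_jt}\chi_j(l)\to\theta_j\la_j\sig_j^2\int_0^tp\,du .
\end{equation}
\end{lemma}

\begin{proof}
Both $\E[\chi_j\hat\chi^n_j]$ and $\E[(\hat\chi^n_j)^2]$ tend to $\sig_j^2$. Under $\Q^n_p$ the variables $\chi_j(l)$ are independent,
with means $\nu_n\theta_jp(l/(n\la_j))(\sig_j^2+o(1))$ and bounded variances.
Since $n/m_n^2\to0$, Kolmogorov's inequality gives \eqref{eq:lln}.
Under $\Q^n_p$, the variable $\log(1+Y_{j,l})$ has mean $(\frac12+o(1))\E Y_{j,l}^2$ and variance $O(\nu_n^2)$.
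The sum over $j$ and $l$ therefore has mean $b_n^2(\mathbb I(p)+o(1))$ and variance $O(b_n^2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:lower}]
Fix a sequence of admissible controls. Since $H^n$ is nondecreasing,
$\int_0^Te^{b_n^2H^n(t)}dt\ge\del e^{b_n^2H^n(T-\del)}$ for $\del\in(0,T)$. As $V$ is continuous in $T$, it suffices to prove that for every $T>0$,
\[
v:=\liminf_nb_n^{-2}\log\E e^{b_n^2H^n(T)}\ge V(T,x).
\]
We may assume that $v<\iy$, and pass to a subsequence along which it is a limit.

\step{Step 1 (The tilted dynamics).}
Changing the measure and using Lemma \ref{lem:tilt}, we find that for every $u\in\R$,
\begin{equation}\label{eq:com}
\limsup_n\Q^n_p(H^n(T)\ge u)>0\quad\text{implies}\quad v\ge u-\mathbb I(p).
\end{equation}
In particular, $\tilde R^n(T)$ is bounded in $\Q^n_p$-probability.
The following limits hold in $\Q^n_p$-probability, uniformly on $[0,T]$.
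By \eqref{eq:lln}, $N^n_j(t)/n\to\la_jt$ for arrival streams.
By \eqref{eq:bal} and the boundedness of $\tilde X^n$ and $\tilde R^n$, the same is true for service streams.
Next, by the definition of the renewal processes,
\[
\Big|m_nM^n_j(t)-\sum_{l\le N^n_j(t)}\chi_j(l)\Big|\le1+|\chi_j(N^n_j(t)+1)| .
\]
The right side is $o(m_n)$, because the limit in \eqref{eq:lln} is continuous.
Hence $\sum_j\theta^n_jM^n_j(t)\to\sig^2\int_0^tp$.
Fix $\eta\in(0,1/2)$. By \eqref{eq:W} and the definitions of $h$ and $r$, with $\Q^n_p$-probability tending to $1$,
$W^n$ is an $\eta$-trajectory for $p$ with $(\zeta,\vr)=(\check Z^n,\check R^n)$, and
\[
H^n(T)\ge\int_0^Th(W^n)dt+r\check R^n(T)-\eta .
\]
Lemma \ref{lem:max}(i) and \eqref{eq:com} now give $v\ge F(T,x)-C\eta$.

\step{Step 2 (Switching).}
Define $\tau^n$ by \eqref{eq:tau} with $\ph=W^n$. There are finitely many cells, so for one of them,
$\Gamma=[t_0,t_0+\eta)\times[z,z+\eta)$, the event $\{(\tau^n,W^n(\tau^n))\in\Gamma\}$ has
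$\Q^n_{p^\sharp}$-probability with positive limit superior. Let $t_1=(t_0+\eta)\w T$ and $l_j=n\la_j(t_0+2\eta)$.
By Step 1, the same is true of
\[
E^n=\{(\tau^n,W^n(\tau^n))\in\Gamma\}\cap\{N^n_j(t_1)+1\le l_j\text{ for all }j\}.
\]
We claim that $E^n$ depends only on the variables $\chi_j(l)$, $l\le l_j$.
Let $\omega\in E^n$, and let $\omega'$ share these variables with $\omega$.
Suppose the step functions $(N^n_j)_j$ for $\omega$ and $\omega'$ first differ at a time $u\le t_1$.
By adaptedness, $B^n$ agrees on $[0,u)$, and so $T^n(u)$ agrees. Since $N^n_j(u,\omega)+1\le l_j$, each $N^n_j(u)$ agrees as well,
a contradiction. Thus the counting processes, and with them $W^n$, agree on $[0,t_1]$. Hence $\omega'\in E^n$.

The variables in question have the same joint law under $\Q^n_{p^\sharp}$ and $\Q^n_{p_\Gamma}$.
So $\limsup_n\Q^n_{p_\Gamma}(E^n)>0$. Step 1 with $p=p_\Gamma$, Lemma \ref{lem:max}(ii) and \eqref{eq:com} give
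$v\ge rx+g(T)-C\eta$. Let $\eta\to0$ and use Theorem \ref{th:game}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}(ii)]
Let $\liminf_nq_i(n)/\nu_n<c<\iy$. Along a subsequence there are $z_n\in[2,n]$ with $\PP(\ST_i(1)>z_n)\ge e^{-c\nu_nz_n}$.
This probability is at most $1/2$, so $z_n\to\iy$ and $l_n:=\lceil\mu^n_iT/z_n\rceil=o(n)$. The event
\[
\{\ST_i(l)>z_n\text{ for all }l\le l_n\}\cap\{A^n_i(T/2)\ge n\la_iT/3\}
\]
has probability at least $\frac12\exp\{-c\nu_n(\mu^n_iT+n)\}$ for large $n$.
On it, under any control, fewer than $l_n$ class-$i$ jobs are served by time $T$.
By \eqref{eq:bal}, $R^n_i(T/2)\ge n\la_iT/3-l_n-m_nD_i\ge n\la_iT/4$ for large $n$. Therefore
\[
V^n(T)\ge\nu_n^{-1}\big[r_i\la_iT/4-c(\mu_iT+1)-o(1)\big]
\]
along the subsequence. The right side tends to $\iy$ if $r_i\la_iT>4c(\mu_iT+1)$, which gives both assertions.
\end{proof}

\section{A nearly optimal policy}\label{sec:upper}

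Fix $T>0$ and $0<\eps<\min_i\theta_iD_i/8$, and let $a$ be the barrier \eqref{eq:a}.
Let $\gamma:[0,D]\to\calX$ be the curve that fills the buffers one at a time, in increasing order of $h_i\mu_i$.
Its components are nondecreasing and Lipschitz, and it satisfies $\theta\cdot\gamma(w)=w$ and $\bar h\cdot\gamma(w)=h(w)$. Set
\[
\gamma^\eps(w)=\Big(1-\frac\eps D\Big)\gamma\Big(D\w\frac{w}{1-\eps/D}\Big).
\]
Then $\gamma^\eps_i\le(1-\eps/D)D_i$, and
\begin{equation}\label{eq:gam}
\theta\cdot\gamma^\eps(w)=w,\qquad\bar h\cdot\gamma^\eps(w)\le h(w)+L\eps,\qquad w\le D-\eps .
\end{equation}
The policy $U^n(\eps)$ is defined as follows.

\emph{Rejection policy.} A class-$i$ arrival at time $t$ is rejected if $X^n_i(t-)+1>m_nD_i$ (a \emph{forced} rejection),
or if $i=i^*$ and $W^n(t-)\ge a(t)+\eps$ (an \emph{overload} rejection). There are no other rejections.

\emph{Service policy.} Let $\calH(t)=\{i:\tilde X^n_i(t)>\gamma^\eps_i(W^n(t))\}$. If this set is nonempty, then
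\[
B^n_i(t)=\rho_i1_{\{i\in\calH(t)\}}\Big/\sum_{k\in\calH(t)}\rho_k .
\]
Otherwise all effort goes to the nonempty class of smallest index, if there is one.

This control is admissible and work conserving.

\begin{theorem}\label{th:upper}
Under Assumption \ref{ass}, $\limsup_nJ^n(T,U^n(\eps))\le V(T,x)+C\eps$.
Consequently, $U^n(\eps_n)$ is AO if $\eps_n\to0$ slowly enough.
\end{theorem}

Theorems \ref{th:lower} and \ref{th:upper} together prove Theorem \ref{th:main}(i).
From now on we omit the superscript $n$ from processes. A \emph{busy period} is a maximal time interval on which $W>0$.
On it $\check Z$ is constant. Each $\tilde X_i$ has jumps of size at most $1/m_n$, and $1/m_n\le\nu_n$ for large $n$.

\begin{proof}[\bf Proof of Theorem \ref{th:upper}]
As $H$ is nondecreasing, it suffices to bound $\E e^{b_n^2H(T)}$.

\step{Step 1 (Reduction to random walks).}
Let $\vartheta=\max_i\E e^{-\IA_i(1)}<1$. Then $\PP(A_i(T)\ge l)\le e^{\la^n_iT}\vartheta^l$.
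Choose $c_1\ge1$ such that $\mu^n_iT\le c_1n$ and $\PP(\max_iA_i(T)\ge l)\le I\vartheta^{l/2}$ for all $l\ge c_1n/2$.
Let $\Omega_0=\{\max_iA_i(T)<c_1n/2\}$. Since $b_n^2H(T)\le Cb_n^2+C\nu_n\max_iA_i(T)$ and $b_n^2=o(n)$,
\begin{equation}\label{eq:Om0}
\E[e^{b_n^2H(T)};\Omega_0^c]\to0 .
\end{equation}
On $\Omega_0$, for large $n$, $N_j(T)+1\le c_1n$ for all $j$.

Put $\chi^n_j(l)=\chi_j(l)\w c_1n$, which changes only the service streams. For an interval $J$ of integers let
$\xi_j(J)=m_n^{-1}\sum_{l\in J}\chi^n_j(l)$. For $s\le t\le T$ define an interval $J_j(s,t)\subset(N_j(s),N_j(t)+1]$ as follows.
For an arrival stream it consists of the indices of the arrivals in $(s,t]$. For a service stream it consists of the indices of the
service times on which the server works for a positive time during $(s,t]$.
Let $\omega_j(s,t)$ be the maximum of $\xi_j(J)$ over intervals $J\subset J_j(s,t)$, the empty one included. Then
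\begin{equation}\label{eq:M}
M_j[s,t]\le\omega_j(s,t)+1/m_n .
\end{equation}
For arrivals, this holds because the interarrival times with indices $N_j(s)+2,\dots,N_j(t)$ elapse within $(s,t]$.
For services, it holds because the $l$th job contributes at most $\ST_i(l)\w c_1n\le1+\chi^n_j(l)$ to $\mu^n_iT^n_i[s,t]$.

For $d>0$ and an interval $J$, let $O_j(J,d)$ be the maximum of $\sum_k(\xi_j(J_k)-d)$ over all families of disjoint intervals $J_k\subset J$.
Apply Lemma \ref{lem:over} to the variables $p\nu_n\chi^n_j(l)$, with $pdb_n^2$ in place of $d$, and use Lemma \ref{lem:cum}. This gives
\begin{equation}\label{eq:O}
\limsup_nb_n^{-2}\log\E e^{pb_n^2O_j(J,d)}\le p^2\sig_j^2\del\qquad\text{if }p>0\text{ and }|J|/n\to\del .
\end{equation}

\step{Step 2 (A rough bound on the cost).}
Consider a busy period that contains a rejection by time $T$. Let $s$ be its start and $t\le T$ the last such rejection time.
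For large $n$, either type of rejection requires $W(t-)\ge5\eps$, so $W(t)\ge4\eps$. Also, $W(s)\le C/m_n$ unless $s=0$.
With $d=\eps/\sum_j\theta_j$, \eqref{eq:W} and \eqref{eq:M} give, for large $n$,
\[
\check R[s,t]\le D1_{\{s=0\}}+|y^n|(t-s)+\sum_j\theta^n_j(\omega_j(s,t)-d).
\]
The intervals $J_j(s,t)$ from different busy periods are disjoint, because admitted jobs leave only by completing service.
Summing, we obtain $H(T)\le C+C\sum_jO_j([1,c_1n],d)$ on $\Omega_0$. By \eqref{eq:O} and the independence of the streams,
\begin{equation}\label{eq:rough}
\limsup_nb_n^{-2}\log\E[e^{2b_n^2H(T)};\Omega_0]\le C .
\end{equation}

\step{Step 3 (Blocks).}
Let $\eta,\del>0$. Cover $[1,c_1n]$ by consecutive blocks $J_1,\dots,J_{\lceil c_1/\del\rceil}$ of $\lceil\del n\rceil$ integers each.
Let $\Omega_1$ be the event that $\xi_j(J)\le\eta$ for every $j$ and every interval $J$ contained in a block.
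Put $\bar\sig^2=\max_j\sig_j^2$. Chebyshev's inequality and \eqref{eq:O}, with $d=\eta/2$ and $p=\eta/(4\bar\sig^2\del)$, give
\begin{equation}\label{eq:Om1}
\limsup_nb_n^{-2}\log\PP(\Omega_1^c)\le-\frac{\eta^2}{16\bar\sig^2\del}.
\end{equation}
Define
\[
\mathbb J^n=\sum_{j,k}\frac{(\xi_j(J_k)^+)^2}{2\sig_j^2\del}.
\]
We claim that
\begin{equation}\label{eq:J}
\limsup_nb_n^{-2}\log\E[e^{b_n^2\mathbb J^n};\Omega_1]\le0 .
\end{equation}
By independence, it suffices to treat one term of the sum on the event $\{\xi_j(J_k)\le\eta\}$.
There the term is the maximum of $p\,\xi_j(J_k)-\sig_j^2\del p^2/2$ over $p\in[0,\eta/(\sig_j^2\del)]$.
Up to an arbitrarily small error, $p$ can be restricted to a finite set.
For each $p$, Lemma \ref{lem:cum} gives $\E e^{b_n^2p\,\xi_j(J_k)}\le\exp\{b_n^2(\sig_j^2\del p^2/2+o(1))\}$. This proves \eqref{eq:J}.

\begin{lemma}\label{lem:path}
Given $\eps$, there is $\eta>0$ such that for every $\del>0$ and all large $n$,
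\[
H(T)\le V(T,x)+\mathbb J^n+C\eps\qquad\text{on }\Omega_0\cap\Omega_1 .
\]
\end{lemma}

This lemma is proved below. Take $\eta$ from it, and split the expectation over $\Omega_0^c$, $\Omega_0\cap\Omega_1^c$ and $\Omega_0\cap\Omega_1$.
The first part is bounded by \eqref{eq:Om0}. The second is at most $1$ for large $n$ if $\del$ is small,
by the Cauchy--Schwarz inequality, \eqref{eq:rough} and \eqref{eq:Om1}.
The third is at most $\exp\{b_n^2(V(T,x)+C\eps+o(1))\}$, by Lemma \ref{lem:path} and \eqref{eq:J}.
Since $V\ge0$, the first assertion follows. The second follows from it and Theorem \ref{th:lower} by a diagonal argument.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:path}]
We work on $\Omega_0\cap\Omega_1$, with $n$ large. The letter $K$ denotes constants that may depend on $\eps,\eta,\del$.
All $o(1)$ terms are uniform over this event and over the times involved.

\step{Step 1 (A dominating path).}
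Let $\psi_j:\R_+\to\R_+$ start at $0$, increase linearly by $\xi_j(J_k)^+$ on the interval
$[(k-1)\lceil\del n\rceil/n,\ k\lceil\del n\rceil/n]$ for each block $k$, and stay constant afterwards.
It is nondecreasing and $(\eta/\del)$-Lipschitz. An interval of indices consists of complete blocks and at most two partial ones. Hence
\begin{equation}\label{eq:dom}
\omega_j(s,t)\le\psi_j((N_j(t)+1)/n)-\psi_j(N_j(s)/n)+2\eta\le K .
\end{equation}
By \eqref{eq:M}, $N_j[s,t]\le n\la_j(t-s)+Km_n$ for arrival streams. The same bound holds for service streams,
since the departures of class $i$ in $(s,t]$ number at most $m_nD_i+A_i[s,t]$. Define
\[
\phi_j(t)=\inf_{s\le t}\{N_j(s)/n+\la_j(t-s)\},\qquad\psi=\sum_j\theta_j\,\psi_j\circ\phi_j .
\]
Then $\phi_j(0)=0$, $0\le\dot\phi_j\le\la_j$ and $\|\phi_j-N_j/n\|_T\le K\nu_n$. By the Cauchy--Schwarz inequality,
$\dot\psi^2\le\sig^2\sum_j\sig_j^{-2}\dot\psi_j(\phi_j)^2\dot\phi_j$. Thus $\frac1{2\sig^2}\int_0^T\dot\psi^2\le\mathbb J^n$.
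Let $(\ph,\zeta,\vr)$ solve \eqref{eq:SP} for this $\psi$. These functions are $K$-Lipschitz, and Lemma \ref{lem:min} gives
\begin{equation}\label{eq:gamecost}
\int_0^Th(\ph)dt+r\vr(T)\le V(T,x)+\mathbb J^n+C\eps .
\end{equation}

By \eqref{eq:M} and \eqref{eq:dom}, $M_j[s,t]\le(\psi_j\circ\phi_j)[s,t]+3\eta$.
Insert this in \eqref{eq:W} and \eqref{eq:bal}. With $\eta'=C\eta$ for a suitable $C$, we obtain the following for all $s\le t\le T$.
\begin{itemize}
\item[(A)] If $W>0$ on $(s,t)$, then
\[
W[s,t]+\check R[s,t]\le y(t-s)+\psi[s,t]+\eta'\le\ph[s,t]+\vr[s,t]+\eta' .
\]
\item[(B)] If in addition all class-$i^*$ arrivals in $(s,t]$ are rejected, then
\[
W[s,t]\le\eta'-\rho_{i^*}(t-s)/(2\nu_n).
\]
\item[(C)] If $B_i\ge\rho_i+\alpha$ on $(s,t)$ for some $\alpha\ge0$, then
\[
\tilde X_i[s,t]+\tilde R_i[s,t]\le\eta'+\big(K-\alpha\mu_i/(2\nu_n)\big)(t-s).
\]
\end{itemize}
For (B), note that $\check R[s,t]\ge\theta^n_{i^*}A_{i^*}[s,t]/m_n$. This cancels the corresponding term $\theta^n_jM_j[s,t]$ in \eqref{eq:W}
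and leaves the drift $-\theta^n_{i^*}\la^n_{i^*}/m_n\sim-\rho_{i^*}/\nu_n$.
We now fix $\eta$ so that $\eta'\le\frac14\eps\min\{1,\min_iD_i/D\}$, and put $t_n=\sqrt{\nu_n}$.

\step{Step 2 (The workload).}
We first show that
\begin{equation}\label{eq:Wa}
W(t)\le a(t)+2\eps,\qquad t\in[t_n,T].
\end{equation}
Suppose this fails at $t$, and let $s=\sup\{u\le t:W(u)<a(t)+\eps\}$, with $s=0$ if the set is empty.
Since $a$ is nondecreasing, (B) applies on $[s,t]$. If the set is nonempty, it gives $W(t)\le a(t)+\eps+\eta'+o(1)$.
If the set is empty, it gives $W(t)\le D+\eta'-\rho_{i^*}t_n/(2\nu_n)<0$. Both are contradictions.

Next we show that
\begin{equation}\label{eq:Wph}
W(t)\le\ph(t)+3\eps\le D-\eps,\qquad t\in[t_n,T].
\end{equation}
By (A), applied from the start of the current busy period, $W(t_n)\le x+\eta'+o(1)$.
As $\ph(t_n)=x\w a(0)+o(1)$, this and \eqref{eq:Wa} give $W(t_n)\le\ph(t_n)+2\eps+o(1)$.
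Given $t$, let $s=\sup\{u\in[t_n,t]:\ph(u)=a(u)\text{ or }W(u)=0\}$, with $s=t_n$ if the set is empty.
In every case $W(s)\le\ph(s)+2\eps+o(1)$. On $(s,t)$, $W$ is positive and $\vr$ is constant. So (A) yields \eqref{eq:Wph}.

\step{Step 3 (The queue lengths).}
Let $f_i(t)=\gamma^\eps_i(\ph(t)+3\eps)$, a $K$-Lipschitz function. We show that
\begin{equation}\label{eq:ssc}
\tilde X_i(t)\le f_i(t)+2\eta',\qquad t\in[2t_n,T].
\end{equation}
Suppose that $u\ge t_n$ and $\tilde X_i(u)>f_i(u)$. By \eqref{eq:Wph} and the monotonicity of $\gamma^\eps_i$, we have $i\in\calH(u)$.
By \eqref{eq:Wph} and \eqref{eq:gam}, $\calH(u)\ne\I$. Hence $B_i(u)\ge\rho_i+\alpha$ with $\alpha=\min_k\rho_k^2$.
Let $s=\sup\{u\in[t_n,t]:\tilde X_i(u)\le f_i(u)\}$, with $s=t_n$ if the set is empty. By (C),
\[
\tilde X_i(t)-f_i(t)\le\tilde X_i(s)-f_i(s)+\eta'+\big(K-\alpha\mu_i/(2\nu_n)\big)(t-s).
\]
If the set is nonempty, then $\tilde X_i(s)-f_i(s)\le1/m_n$. If it is empty, then $t-s\ge t_n$ and the right side is negative.
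This proves \eqref{eq:ssc}. Together with \eqref{eq:gam}, it gives
\begin{equation}\label{eq:hold}
\int_0^T\bar h\cdot\tilde X\,dt\le\int_0^Th(\ph)dt+C\eps .
\end{equation}

\step{Step 4 (The rejections).}
Since $f_i\le(1-\eps/D)D_i$, \eqref{eq:ssc} rules out forced rejections after time $2t_n$.
Suppose one occurs in class $i$ at a time $t\le2t_n$. Then $\tilde X_i(t)\ge D_i-2/m_n$.
While $\tilde X_i>(1-\eps/D)D_i$, class $i$ belongs to $\calH$, and (C) applies with $\alpha=0$.
If $\tilde X_i$ were at or below this level at some time in $[0,t]$, then (C) would give $\eps D_i/D\le\eta'+o(1)$, which is false.
So (C) applies on all of $[0,t]$, and gives $\tilde R_i(t)\le\eta'+o(1)$.
Thus the total scaled number of forced rejections is at most $C\eps$.

Consider a busy period that contains an overload rejection by time $T$. Let $s$ be its start and $t\le T$ the last such rejection time.
Then $W(t)\ge a(t)+\eps-o(1)\ge\ph(t)+\eps-o(1)$. By (A),
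\[
\check R[s,t]\le\vr[s,t]+W(s)-\ph(s)-\eps+\eta'+o(1).
\]
If $s>0$, then $W(s)=o(1)$. If $s=0$, then $W(0)-\ph(0)=\vr(0)+o(1)$. Hence
$\check R[s,t]\le\vr[s,t]+\vr(0)1_{\{s=0\}}$, with no error term. Every overload rejection lies in one of these intervals $(s,t]$.
Summing over them and adding the forced rejections gives $\check R(T)\le\vr(T)+C\eps$.
Finally, $r_{i^*}=r\theta_{i^*}$, $\theta^n\to\theta$ and $\vr(T)\le K$, so
\[
\bar r\cdot\tilde R(T)\le r\vr(T)+C\eps .
\]
Combining this with \eqref{eq:hold} and \eqref{eq:gamecost} completes the proof.
\end{proof}

\appendix
\section{Appendix}

Let $\Psi(v)=e^v-1-v$, and recall that $\chi^n_j=\chi_j\w c_1n$.

\begin{lemma}\label{lem:cum}
Under Assumption \ref{ass}, for every stream $j$ and every $p\ge0$,
\[
\E\chi^n_j(1)\le0,\qquad\E\Psi(p\nu_n\chi^n_j(1))=(\tfrac12p^2\sig_j^2+o(1))\nu_n^2 .
\]
\end{lemma}

\begin{proof}
The first assertion is clear. We have $0\le\Psi(v)\le e^{v^+}v^2/2$, and $\nu_n^{-2}\Psi(p\nu_n\chi^n_j)\to p^2\chi_j^2/2$ pointwise.
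For an arrival stream $\chi_j\le1$, so dominated convergence applies.
For a service stream it applies on the event $\{\ST\le1/\nu_n\}$, where $\ST=\ST_i(1)$.
On the complement, $\Psi(p\nu_n\chi^n_j)\le e^{p'\nu_n(\ST\w n)}$ with $p'=pc_1$.

By Assumption \ref{ass}, for all large integers $l$ we have $q_i(l)\ge2\nu_l\ge2/\sqrt l$, and so $\PP(\ST>l)\le e^{-2\sqrt l}$.
By the same assumption, $\PP(\ST>l)\le e^{-2p'\nu_nl}$ for $2\le l\le n$ when $n$ is large.
Taking the geometric mean of the two bounds gives
\[
\E[e^{p'\nu_n(\ST\w n)};\ST>1/\nu_n]\le\sum_{l=\lfloor1/\nu_n\rfloor}^ne^{p'\nu_n(l+1)}\PP(\ST>l)
\le e^{p'\nu_n}\sum_{l\ge\lfloor1/\nu_n\rfloor}e^{-\sqrt l}=o(\nu_n^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:over}
Let $v_1,\dots,v_M$ be i.i.d.\ with $\E v_1\le0$, and let $d\ge1$. Let $O$ be the maximum of
$\sum_k(\sum_{l\in J_k}v_l-d)$ over families of disjoint intervals $J_k\subset\{1,\dots,M\}$, the empty family included. Then
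$\E e^O\le\exp\{2M\,\E\Psi(v_1)\}$.
\end{lemma}

\begin{proof}
Reflect the walk in $[0,d]$. That is, let $Y_0=Z_0=0$ and
\[
Y_l=(Y_{l-1}+v_l)^+\w d,\qquad Z_l=Z_{l-1}+(Y_{l-1}+v_l-d)^+ .
\]
The increments of $Y+Z$ dominate the $v_l$, and $Y$ takes values in $[0,d]$. So $\sum_{l\in J}v_l-d$ is at most the increment of $Z$ over $J$,
and $O\le Z_M$. Let $f(w)=e^{w^+}-w^+\ge1$. Since $f(w)e^{-w}$ is increasing on $[1,\iy)$,
\[
f(Y_l)e^{Z_l-Z_{l-1}}\le f(Y_{l-1}+v_l).
\]
The function $e^w-f(w)$ is convex, and thus $f(w+v)\le f(w)+f'(w)v+e^w\Psi(v)$.
For $w\ge0$ we have $f'(w)\ge0$ and $e^w\le2f(w)$. Hence $\E f(w+v_1)\le f(w)(1+2\E\Psi(v_1))$.
By induction, $\E[f(Y_M)e^{Z_M}]\le(1+2\E\Psi(v_1))^M$.
\end{proof}

\end{document}
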